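\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Relative leaf-wise intersection points for arbitrary conormal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a closed submanifold of positive codimension in a closed manifold $M$, and let $\Sigma$ be a Ma\~n\'e supercritical energy level in a twisted cotangent bundle of $M$. Under topological restrictions on $(M,S)$, Merry proved that every Hamiltonian diffeomorphism has a relative leaf-wise intersection point for the conormal bundle of $S$, and that a generic one has infinitely many. We remove the topological restrictions from both statements, in the second case for generic $\Sigma$. When $\pi_1(M)$ is finite we prove, with no genericity assumption, that the number of such points counted with their time shifts grows at least linearly. This rate is optimal. In particular, every conormal Legendrian over such an $M$ has infinitely many Reeb chords for every contact form. The main topological step shows that, for simply connected $M$, the space of paths from $S$ to $S$ has non-zero homology in a set of degrees of positive lower density.
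\end{abstract}

\section{Introduction}

This paper asks how often the characteristics of a hypersurface must join a conormal bundle to a Hamiltonian image of itself. We begin with the untwisted case. Throughout, $M$ is a closed connected manifold of dimension $n\ge2$, and $S\subset M$ is a closed connected submanifold of dimension $d<n$. Neither need be orientable. We write $L:=N^*S$ for the conormal bundle, and $P=P(M,S)$ for the space of paths in $M$ with both ends on $S$.

Let $\Sigma\subset T^*M$ be a fibrewise starshaped hypersurface with Reeb flow $\phi^t$, and put $K:=\Sigma\cap L$. All Hamiltonian diffeomorphisms are generated by compactly supported Hamiltonians. If $\psi$ is one, a \emph{$\psi$-chord} is a pair $(x,\tau)\in K\times\R$ such that
\[
\psi(\phi^\tau(x))\in L .
\]
The point $x$ is then a \emph{relative leaf-wise intersection point} in the sense of Merry \cite{Mer14}, and $\tau$ is its time shift. Let $\nu_\psi(T)\in[0,\infty]$ be the number of $\psi$-chords with $0<\tau\le T$.

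\begin{question}\label{q1}
For which $(M,S)$ does every $\psi$ have a relative leaf-wise intersection point?
\end{question}

\begin{question}\label{q2}
For which $(M,S)$ are there infinitely many $\psi$-chords, and how fast does $\nu_\psi$ grow?
\end{question}

Merry \cite[Theorems 1.8 and 1.13]{Mer14} considered level sets of Tonelli Hamiltonians. He answered Question \ref{q1} positively if $d<n/2$, if $d=n/2$ and $n\ge4$, or if $P$ is disconnected. Assuming in addition that $\dim\HH_*(P;\Z_2)=\infty$, that $(\Sigma,L)$ is non-degenerate, and that $\psi$ is generic, he found infinitely many relative leaf-wise intersection points.

For $\psi=\mathrm{id}$ one is counting Reeb chords of $K$. The Floer homology of $L$ was computed in \cite{APS08}, and it gives infinitely many chords whenever $\HH_*(P)$ is known to be infinite dimensional. For arbitrary $S$, Bro\'ci\'c, Cant and Shelukhin \cite{BCS25} proved that there is at least one. More recent work \cite{BC26,She26} gives one chord for every Legendrian in certain contact manifolds, and \cite{CHR25} gives infinitely many for three-dimensional Reeb flows with a Birkhoff section. In Moser's periodic version of the problem, Albers--Frauenfelder \cite{AF10} and Kang \cite{Kan10} treat non-generic $\psi$ when the relevant homology is infinite dimensional. Growth rates for generic $\psi$ are due to Macarini--Merry--Paternain \cite{MMP12}.

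Our first result makes no assumption on $S$.

\begin{thm}\label{thm:baby}
Let $\Sigma\subset T^*M$ be fibrewise starshaped. Then every $\psi$ has a relative leaf-wise intersection point. If $\pi_1(M)$ is finite, there is $c>0$ such that every $\psi$ satisfies $\nu_\psi(T)\ge cT$ for all sufficiently large $T$.
\end{thm}

The second assertion rests on the following theorem, by which Merry's homological hypothesis is automatic for simply connected $M$. For a point $S$ it goes back to Serre \cite{Ser51}. We have not found the general case in the literature.

\begin{thm}\label{thm:top}
If $M$ is simply connected, the set of $k$ with $\HH_k(P(M,S);\Z_2)\ne0$ has lower density at least $1/(8n+4)$.
\end{thm}

\begin{rem}
Taking $\psi=\mathrm{id}$, the single chord of \cite{BCS25} becomes a linearly growing number of chords when $\pi_1(M)$ is finite. Moreover, any $K'$ Legendrian isotopic to $K$ has the form $\Sigma\cap\psi^{-1}(L)$: lift a contact isotopy to the symplectization and cut it off. So for every $M$, some Reeb orbit meets both $K$ and $K'$, as anticipated in \cite{BCS25}.
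\end{rem}

\subsection{The twisted setting}

Now give $T^*M$ the symplectic form $\omega=d\lambda_{\rm can}+\pi^*\sigma$, where $\sigma$ is a closed 2-form on $M$. A tilde denotes the lift, or the full preimage, over the universal cover $\wt M$. Let $\Sigma$ bound a compact domain $D$. A \emph{defining Hamiltonian} is a function $H$ with regular value $0$ such that $\Sigma=H^{-1}(0)$ and $D=\{H\le0\}$.

\begin{defn}\label{def:star}
The pair $(\Sigma,S)$ is \emph{starshaped} if there are a bounded primitive $\varphi$ of $\wt\sigma$ and a bounded function $s$ on $\wt S$ such that $\varphi|_{\wt S}=ds$ and
\[
\inf_{(q,p)\in\wt\Sigma}\,(p+\varphi_q)\bigl(\partial_p\wt H(q,p)\bigr)>0 .
\]
\end{defn}

This forces $\sigma|_S=0$, so $L$ is Lagrangian. The case $\varphi=0$ is the one considered above. Every \emph{Ma\~n\'e supercritical pair} in the sense of \cite{Mer14} is starshaped. Indeed, for such a pair $H$ can be chosen Tonelli, and there are $\varphi$ and $s$ as above with $\sup\wt H(q,-\varphi_q)<0$. Convexity then gives $(p+\varphi_q)(\partial_p\wt H)\ge-\wt H(q,-\varphi_q)$ on $\wt\Sigma$.

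We define $\psi$-chords using $\phi^t:=\phi_H^t$. Changing $H$ changes time shifts by bounded factors, which does not affect the statements below.

\begin{thm}\label{thm:exist}
Let $(\Sigma,S)$ be a starshaped pair. Then every $\psi$ has a relative leaf-wise intersection point. In particular, $\Sigma$ cannot be displaced from $N^*S$.
\end{thm}

The condition $d<n$ is needed, since the unit cotangent bundle misses the zero section.

\begin{thm}\label{thm:every}
Let $(\Sigma,S)$ be a starshaped pair, and let $\psi$ be any Hamiltonian diffeomorphism.
\begin{enumerate}
\item If $\pi_1(M)$ is finite, then $\liminf_{T\to\infty}\nu_\psi(T)/T\ge c$, where $c>0$ does not depend on $\psi$.
\item The time shifts of the $\psi$-chords are unbounded above and below if any one of the following holds:
\begin{enumerate}
\item $\pi_1(M)$ is finite or has more than one end;
\item $\HH_k(\wt M;\Z_2)\ne0$ for some $k>d$, or more generally the homotopy fibre of $S\hookrightarrow M$ has non-zero mod $2$ homology in infinitely many degrees;
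\item $\dim\HH_*(P;\mathbb F)=\infty$ for some field $\mathbb F$.
\end{enumerate}
\item If the number of components of $P$ containing a path of length at most $\ell$ is not $O(\ell)$, then $\psi$ has infinitely many distinct relative leaf-wise intersection points.
\end{enumerate}
\end{thm}

\begin{example}
Linear growth is optimal in (1), and in (1) and (2) one must count chords rather than points. Consider Katok's Hamiltonian $H=|p|+\alpha J-1$ on $T^*S^2$ \cite{Kat73}, where $J$ is the angular momentum about the polar axis and $\alpha\in(0,1)$ is irrational. Let $S=\{y\}$, with $y$ not a pole. Let $\psi$ agree on a large disc bundle with a rotation taking the north pole to $y$. There are exactly two relative leaf-wise intersection points, given by the two directions of the meridian through $y$, and $\nu_\psi(T)=T/\pi+O(1)$.
\end{example}

To obtain distinct points in general, suppose that $\Sigma\pitchfork L$. Call the pair \emph{aperiodic} if the points of $K$ lying on closed characteristics form a set with empty interior in $K$. The non-degenerate pairs of \cite{Mer14} are aperiodic, because their non-constant chords are isolated. Call the pair \emph{recurrent} if $K$ lies in the closure of $\bigcup_{t>k}\phi^t(K)$ for every $k$.

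A property holds for \emph{generic} $\psi$ if, for each compact neighbourhood $\mathcal N$ of $\Sigma$, it holds for a $C^\infty$-residual set of Hamiltonians supported in $\mathcal N$. Genericity of $\Sigma$ also refers to the $C^\infty$ topology.

\begin{thm}\label{thm:generic}
Let $(\Sigma,S)$ be an aperiodic starshaped pair which is recurrent or satisfies one of \textup{(a)}, \textup{(b)}, \textup{(c)}. Then a generic $\psi$ has infinitely many distinct relative leaf-wise intersection points. Moreover, for any $M$, $\sigma$ and $S$, a generic $\Sigma$ for which $(\Sigma,S)$ is starshaped gives an aperiodic and recurrent pair.
\end{thm}

Ma\~n\'e supercriticality is an open condition on $\Sigma$. Thus all conclusions of \cite[Theorem 1.13]{Mer14} hold for a generic Ma\~n\'e supercritical pair, with no topological hypothesis beyond $d<n$.

\begin{rem}
We do not know whether the conclusion of Theorem \ref{thm:every}(2) holds for every pair. In a counterexample, (a), (b) and (c) would all fail. For the diagonal in $M_0\times M_0$, the space $P$ is the free loop space of $M_0$. A homological proof would therefore have to deal with closed aspherical manifolds whose fundamental group has finitely many conjugacy classes. As far as we know, their existence is undecided.
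\end{rem}

\subsection{The method of proof}

We replace the Rabinowitz action functional by a function $\A$ on a finite dimensional manifold, whose critical points are exactly the $\psi$-chords with $|\tau|<T$. It is built from broken trajectories, following Chaperon \cite{Cha84}, Laudenbach--Sikorav \cite{LS85} and Viterbo \cite{Vit97}. Compactness comes from a discrete form of the Cieliebak--Frauenfelder bound on the Lagrange multiplier \cite{CF09}.

A linking argument, in the spirit of Hofer--Viterbo \cite{HV88}, carries homology classes of $P$ to the sublevel sets of $\A$. It requires a nowhere vanishing choice of momenta which pairs non-negatively with the velocity. The velocity itself serves except at constant paths. Near one constant path we add a conormal vector. This detects the fundamental class of $S$ in every positive codimension.

For Theorem \ref{thm:top} we use reversal of paths, a symmetry long used in the study of orthogonal geodesic chords (see \cite{Li19}). Steenrod's squaring construction turns a class of degree $j$ on the homotopy fibre of $S\hookrightarrow M$ into equivariant cohomology of $(P,S)$ in $j$ different degrees. On the other hand, this equivariant cohomology is killed by a fixed power of the generator of $\HH^1(\R P^\infty;\Z_2)$. So ordinary cohomology occurs near each of those degrees. Finally, Theorem \ref{thm:generic} uses Poincar\'e recurrence to produce long chords from the one given by Theorem \ref{thm:exist}.

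\section{Preliminaries}

Fix a starshaped pair and a Hamiltonian diffeomorphism $\psi$. We use the following conventions.
\begin{itemize}
\item We have $\lambda_{\rm can}=p\,dq$ and $i_{X_H}\omega=-dH$.
\item We fix $y\in S$, a chart around $y$ in which $S$ is a linear subspace, and a Riemannian metric on $M$ which is Euclidean in this chart. For a function $g(q,\xi)$ on $T^*M$, the vertical and horizontal derivatives are $\partial_\xi g\in T_qM$ and $\nabla g\in T_q^*M$.
\item Constants $c,C>0$ depend only on the pair and the metric. Constants with a subscript $\psi$ may also depend on $\psi$. None depends on the parameters $\ell,T,N$ below.
\item The space $P$ consists of continuous paths, with the uniform topology, and $P^\ell$ is the subspace of $\ell$-Lipschitz paths. Every homology class of $P$ comes from some $P^\ell$. We \emph{normalize} a piecewise smooth path by parametrizing it proportionally to $\int(1+|\dot\gamma|)\,dt$. A normalized path of length $\ell$ lies in $P^{\ell+1}$.
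\end{itemize}

\subsection{A defining Hamiltonian}

\begin{lem}\label{lem:H}
There are a defining Hamiltonian $H$, an open fibrewise convex set $\mathcal C\subset\{H<0\}$, and constants $c_0,C_0,\delta>0$ such that the following hold for all small $\rho>0$.
\begin{enumerate}
\item $H(q,\xi)\ge c_0|\xi|-C_0$, $\ |\partial_\xi H|\le C_0$, and $|\nabla H|\le C_0(1+|\xi|)$.
\item $c_0\le(\xi-\zeta)(\partial_\xi H(q,\xi))-H(q,\xi)\le C_0$ for all $\xi\in T^*_qM$ and $\zeta\in\mathcal C_q$.
\item Let $\wt\gamma$ be any lift of $t\mapsto\exp_q(tv)$, $0\le t\le1$, where $|v|<\rho$. Then $\int_{\wt\gamma}\varphi=-\zeta(v)$ for some $\zeta\in T_q^*M$ whose closed $\delta$-ball lies in $\mathcal C_q$.
\end{enumerate}
\end{lem}

\begin{proof}
By Definition \ref{def:star}, $\Sigma\to M$ is a proper submersion. Let $\mathbf n\in T_qM$ be the outward unit normal to $\Sigma_q\subset T_q^*M$ at $p$, and put
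\[
\mu(q,\zeta):=\min_{p\in\Sigma_q}(p-\zeta)(\mathbf n).
\]
This function is continuous, and it is concave and $1$-Lipschitz on each fibre. For some $\delta>0$ it is at least $3\delta$ at the projections of all the covectors $-\varphi_q$. Set $\mathcal C:=\{\mu>\delta\}$.

If $\zeta$ is not interior to $D_q$, a nearest point of $D_q$ shows that $\mu(q,\zeta)\le0$. Hence $\mathcal C$ lies in the interior of $D$. A ray from a point of $\mathcal C_q$ can only cross $\Sigma_q$ outwards, so it crosses exactly once.

Choose a smooth section $\theta$ of $\mathcal C$. Define $r\ge0$ by writing $\xi=\theta_q+r(p-\theta_q)$ with $p\in\Sigma_q$. Let $h$ be a smooth convex function which is constant on $(-\infty,1/4]$ and equals $r-1$ on $[1/2,\infty)$. Then $H:=h(r)$ satisfies (1). For $r>0$, the expression in (2) equals
\[
h'(r)(r-1+e)-h(r),\qquad\text{where}\quad e:=\frac{(p-\zeta)(\mathbf n)}{(p-\theta_q)(\mathbf n)} .
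\]
The number $e$ stays in a compact subinterval of $(0,\infty)$. The expression equals $e$ for $r\ge1/2$, and by convexity it is always at least $-h(1-e)>0$. This proves (2).

The set $\{\mu\ge3\delta\}$ is compact. So for small $\rho$, parallel transport along geodesics shorter than $\rho$ takes it into $\{\mu>2\delta\}$. For (3), let $\zeta$ be the average over $t$ of the parallel translates of $-\varphi_{\wt\gamma(t)}$ to $q$.
\end{proof}

We use this $H$ from now on.

\subsection{Generating functions}

Take $\rho<1$ smaller than the injectivity radius. For $\operatorname{dist}(q,q')<\rho$ put $v:=\exp_q^{-1}q'$, and let $\gamma$ be the short geodesic from $q$ to $q'$. On the set of such pairs define the 1-form
\[
\beta:=d\Bigl(\int_\gamma\varphi\Bigr)-\varphi_{q'}+\varphi_q .
\]
Any local primitive of $\sigma$ gives the same form. It vanishes at points of the diagonal, and $d\beta=\sigma_q-\sigma_{q'}$.

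On the space of triples $(q,\xi,q')$ with $\xi\in T_q^*M$, put $\vartheta:=d(\xi(v))+\beta$. Let $g$ be a function on $T^*M$. We say that $x=(q,p)$ and $x'=(q',p')$ form the \emph{$g$-step through} $z=(q,\xi)$ if
\begin{equation}\label{eq:step}
\vartheta-dg(z)=p'\,dq'-p\,dq\qquad\text{at }(q,\xi,q').
\end{equation}
Writing $\beta=(\beta_q,\beta_{q'})$, the components of this equation are
\begin{equation}\label{eq:components}
v=\partial_\xi g(z),\qquad p'=\xi\circ\partial_{q'}v+\beta_{q'},\qquad p=-\xi\circ\nabla_qv-\beta_q+\nabla g(z).
\end{equation}

Call $g$ \emph{tame} if $|\partial_\xi g|\le\rho/2$ and $|\nabla g|\le(1+|\xi|)/4$. Then there is exactly one $g$-step through each $z$. On the diagonal, $\partial_{q'}v$ and $-\nabla_qv$ are the identity. We fix $\rho$ so small that their inverses have norm at most $2$ and $|\beta|\le1$. Every step of a tame function then satisfies
\begin{equation}\label{eq:tame}
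|\xi|\le4\min(|p|,|p'|)+5 .
\end{equation}

\begin{lem}\label{lem:gf}
Let $\chi_t$ be the flow of a compactly supported Hamiltonian $G_t$. As long as $\chi_t$ stays sufficiently $C^1$-close to the identity, there is a smooth family $g_t$ with uniformly compact support and $g_0=0$ such that the $g_t$-step through $z$ has the form $(x,\chi_t(x))$. The map $z\mapsto x$ is a diffeomorphism, and $\partial_tg_t(z)=G_t(\chi_t(x))$.
\end{lem}

\begin{proof}
Given $(x,x')$, determine $\xi$ from the middle equation of \eqref{eq:components}. The covector $\vartheta-p'\,dq'+p\,dq$ then has no $dq'$ component, so it defines $\Theta(x,x')\in T_z^*(T^*M)$. By \eqref{eq:components}, $\Theta$ is a diffeomorphism onto an open subset of $T^*(T^*M)$, and $\Theta(x,x)=0_x$. It pulls the Liouville form back to $\vartheta-p'\,dq'+p\,dq$, and hence the canonical symplectic form back to $\omega\oplus(-\omega)$.

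So $\Theta$ takes the graph of $\chi_t$ to the graph of a closed compactly supported 1-form $\eta_t$. Contract the velocity of this Lagrangian isotopy with the symplectic form on each side. This gives $\partial_t\eta_t=d\bigl(z\mapsto G_t(\chi_t(x))\bigr)$. Now integrate in $t$.
\end{proof}

\subsection{The discrete Rabinowitz action functional}

Choose $R_0$ so that $\{|p|<R_0\}$ contains $\{H\le1\}$ and the support of a Hamiltonian generating $\psi$. Put $R:=4R_0+6$. Subdividing the isotopy, write $\psi=\psi_m\circ\dots\circ\psi_1$, where $\psi_i$ has a generating function $f_i$ as in Lemma \ref{lem:gf} with $2f_i$ tame.

Let $H'$ be compactly supported and equal to $H$ on $\{|p|\le R\}$. Let $g'_\eps$ be the generating function of its time $\eps$ map. Let $\kappa\ge0$ be a smooth function of $|\xi|$ which vanishes for $|\xi|\le R$ and equals $|\xi|$ for large $|\xi|$. Set
\begin{align*}
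g_{j,\eps}&:=g'_\eps+\eps(H-H')=\eps H+\eps^2u_\eps&&(0\le j<N),\\
g_{N+i-1,\eps}&:=f_i+\eps\kappa&&(1\le i\le m).
\end{align*}
Here $u_\eps$ is a smooth family with uniformly compact support.

Given $T>1$, we always take $N$ sufficiently large in terms of $T$ and $\psi$, and we put $\eps=\tau/N$ with $|\tau|<T$. Then $g'_\eps$ and all the $g_{j,\eps}$ are tame. Moreover $N\eps^2\|u_\eps\|_{C^1}\le1$, and $|\partial_\eps g_{j,\eps}-H|\le1$ for $j<N$.

Let $B$ be the manifold of sequences $\mathbf q=(q_0,\dots,q_{N+m})$ in $M$ with $q_0,q_{N+m}\in S$ and $\operatorname{dist}(q_j,q_{j+1})<\rho$. Write $v_j:=\exp_{q_j}^{-1}q_{j+1}$ and $\len(\mathbf q):=\sum|v_j|$. Let $E\to B$ be the vector bundle with fibre $\bigoplus_{j<N+m}T^*_{q_j}M$. We write its points as $(\mathbf q,\xi)$, and put $z_j:=(q_j,\xi_j)$.

The lifts $\wt\gamma$ to $\wt M$ of the broken geodesics $\mathbf q$ form a covering space of $B$. On it, the function
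\[
\int_{\wt\gamma}\varphi+s(\wt q_0)-s(\wt q_{N+m})
\]
is a bounded primitive of the lift of $\sum_j\beta(q_j,q_{j+1})$. The periods of this 1-form on $B$ are therefore bounded, hence zero. Choosing one component of the covering over each component of $B$, the function descends to a primitive $\Omega:B\to\R$. For each $\mathbf q$ there are $\zeta_j$ as in Lemma \ref{lem:H}(3) such that
\begin{equation}\label{eq:Omega}
\Bigl|\Omega(\mathbf q)+\sum_j\zeta_j(v_j)\Bigr|\le2\|s\|_\infty .
\end{equation}

\begin{defn}
The \emph{discrete Rabinowitz action functional} $\A:E\times(-T,T)\to\R$ is
\[
\A(\mathbf q,\xi,\tau):=\Omega(\mathbf q)+\sum_{j=0}^{N+m-1}\bigl(\xi_j(v_j)-g_{j,\tau/N}(z_j)\bigr).
\]
\end{defn}

\begin{lem}\label{lem:crit}
The critical points of $\A$ correspond bijectively to the $\psi$-chords with $|\tau|<T$, with the same value of $\tau$. Each critical point has nullity at most $n+1$.
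\end{lem}

\begin{proof}
Let $(x_j,x_j')$ be the $g_{j,\eps}$-step through $z_j$. The equation $\partial_{\xi_j}\A=0$ says that $\pi(x_j')=q_{j+1}$. When these equations hold, \eqref{eq:step} gives
\[
d\A=\sum_j(p_j'\,dq_{j+1}-p_j\,dq_j)-\frac1N\sum_j\partial_\eps g_{j,\eps}(z_j)\,d\tau .
\]
The first sum vanishes exactly when $x_j'=x_{j+1}$ at every interior point, and both $x_0$ and $x_{N+m}:=x'_{N+m-1}$ lie in $L$.

Consider a critical point. Since $\kappa\ge0$, some $j<N$ has $\partial_\eps g_{j,\eps}(z_j)\le0$. Then $H(z_j)\le1$, so $|\xi_j|<R_0$ and $g_{j,\eps}=g_\eps'$ near $z_j$. Lemma \ref{lem:gf} gives $H'(x_{j+1})\le0$. As $x_{j+1}$ is close to $z_j$ for large $N$, it follows that $x_{j+1}\in D$.

By \eqref{eq:tame}, any step with one end in $\{|p|<R_0\}$ has $|\xi|<R$. It is therefore a true step of $\phi_{H'}^\eps$ or of the relevant $\psi_i$. The flow of $H'$ preserves $D$, and each $\psi_i$ preserves $\{|p|<R_0\}$. Induction in both directions shows that all the steps are true steps. Hence $x_{N+m}=\psi(\phi^\tau(x_0))$ and $0=\partial_\tau\A=-H(x_0)$, so $(x_0,\tau)$ is a $\psi$-chord.

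Conversely, a $\psi$-chord determines the $x_j$, and then the $z_j$ by Lemma \ref{lem:gf}. These satisfy $|\xi_j|<R$ by \eqref{eq:tame}, so they form a critical point.

Near a critical point, the same computation expresses the components of $d\A$ as linear combinations, with smooth coefficients, of the equations
\[
\pi(x_j')=q_{j+1},\qquad x_j'=x_{j+1},\qquad x_0,x_{N+m}\in L,\qquad H(x_0)=0,
\]
and conversely. So a vector in the kernel of the Hessian solves their linearization. It is then determined by the variation of $(x_0,\tau)$, which lies in $T_{x_0}L\times\R$.
\end{proof}

\subsection{Compactness}

Give $E\times(-T,T)$ the complete Riemannian metric
\[
G_B+\frac{|D\xi|^2}{1+|\xi|^2}+G_T .
\]
Here $G_B$ is a complete metric on $B$, $D$ is the Levi-Civita connection on $E$, and $G_T$ is a complete metric on $(-T,T)$ equal to $d\tau^2$ for $|\tau|\le T-1$.

\begin{lem}\label{lem:PS}
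There is a constant $C_\psi$ such that $\A$ satisfies the Palais--Smale condition at every level $a$ with $|a|+C_\psi<c_0(T-1)$. Moreover, every critical point with $\A>C_\psi$ has $\tau\ge(\A-C_\psi)/C_0$.
\end{lem}

\begin{proof}
At a given point choose $\zeta_j$ as in \eqref{eq:Omega}. Let $Z$ be the vertical vector with components $\xi_j-\zeta_j$. For fixed $N$ its norm is bounded. We have
\[
\A-d\A(Z)=\Omega+\sum_j\zeta_j(v_j)+\sum_j\bigl((\xi_j-\zeta_j)(\partial_\xi g_{j,\eps})-g_{j,\eps}\bigr)(z_j).
\]
The last $m$ summands are bounded in terms of $\psi$. So \eqref{eq:Omega} and Lemma \ref{lem:H}(2) give
\begin{equation}\label{eq:period}
|\A-d\A(Z)-\lambda\tau|\le C_\psi\qquad\text{for some }\lambda\in[c_0,C_0].
\end{equation}
This proves the second assertion.

Along a Palais--Smale sequence at level $a$ we have $d\A(Z)\to0$, so eventually $|\tau|\le T-1$. Hence $\partial_\tau\A\to0$. This bounds $\sum_{j<N}H(z_j)+\sum_{j\ge N}\kappa(z_j)$, and therefore bounds $\xi$. Finally $v_j-\partial_\xi g_{j,\eps}(z_j)\to0$, so eventually $|v_j|\le3\rho/4$. The sequence thus stays in a compact set.
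\end{proof}

\subsection{Relating $\A$ to the path space}

Let $\iota:B\to P$ send $\mathbf q$ to its normalized broken geodesic. For $\ell<N\rho$ define the compact set
\[
B^\ell:=\{\mathbf q\in B\mid |v_j|\le\ell/N\text{ for }j<N,\ v_j=0\text{ for }j\ge N\}.
\]
Sampling at the times $j/N$, and then repeating the endpoint, defines a map $P^\ell\to B^\ell$. For large $N$ its composition with $\iota$ is homotopic to the inclusion $P^\ell\hookrightarrow P$. In particular, this inclusion factors up to homotopy through a compact subset of a finite dimensional manifold.

Define closed subsets of $B$ by
\[
B_0:=\{q_0=y\},\qquad B_{\ell'}:=\{\len\ge\ell'\}\quad(\ell'>0).
\]
Write $\A^b:=\{\A\le b\}$. Let $n_E$ be the rank of $E$, and let $\mathfrak o$ be its orientation system.

\begin{prop}\label{prop:link}
There are constants $C_1,C_2,a_\psi,b_\psi,T_\psi$ with the following property. Let $0\le\ell'\le\ell$, and set
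\[
a:=\delta\ell'-a_\psi,\qquad b:=C_1\ell+b_\psi,\qquad T:=C_2\ell+T_\psi .
\]
Then $a<b$, and for large $N$ the function $\A$ satisfies the Palais--Smale condition on $[a-1,b+1]$. For any $a'\le a$, any $b'\ge b$, and any local system $\mathcal L$ on $B$, the map
\[
\HH_k(B^\ell;\mathcal L)\to\HH_k(B,B\setminus B_{\ell'};\mathcal L)
\]
factors through $\HH_{k+n_E}(\A^{b'},\A^{a'};\mathcal L\otimes\mathfrak o)$. The factorization respects the components of $B$.
\end{prop}

\begin{proof}
\emph{The upper bound.} Put $\tau_1:=(\ell+1)/c_0$. On $E|_{B^\ell}\times\{\tau_1\}$, Lemma \ref{lem:H}(1) and \eqref{eq:Omega} give
\begin{equation}\label{eq:upper}
\A\le C_1\ell+b_\psi-\frac1N\sum_{j<N}|\xi_j|-\frac{\tau_1}N\sum_{j\ge N}\kappa(z_j),
\end{equation}
for suitable $C_1\ge\delta$ and $b_\psi>0$. So $\A\le b$ there, and $\A\to-\infty$ uniformly as $|\xi|\to\infty$.

\emph{Two sections of $E$.} Consider the conditions
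\begin{equation}\label{eq:section}
\xi_j\in\mathcal C_{q_j}\ \text{ for all }j,\qquad \Omega(\mathbf q)+\sum_j\xi_j(v_j)>\delta\len(\mathbf q)-2\|s\|_\infty-1 .
\end{equation}
They define an open fibrewise convex subset of $E$. It meets every fibre: take $\xi_j=\zeta_j+\delta v_j^\flat/|v_j|$, or $\xi_j=\zeta_j$ if $v_j=0$. A partition of unity therefore gives a continuous section $\xi^0$ satisfying \eqref{eq:section}.

Since $d<n$, there is a constant unit covector $\eta$ in the chart around $y$ which annihilates $TS$. Let $\chi:B\to[0,1]$ be continuous, equal to $1$ at the constant sequence $y$, and supported where all the $q_j$ lie in a small ball around $y$. Put $w_j:=v_j^\flat+\chi\eta$. On the support of $\chi$ we have $\sum_j\eta(v_j)=\eta(q_{N+m}-q_0)=0$. Hence
\[
\sum_jw_j(v_j)=\sum_j|v_j|^2\ge0,\qquad |w_j|\le2 .
\]
Thus $w$ vanishes only at constant sequences where $\chi=0$. In particular it has no zero on $B_{\ell'}$.

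\emph{The lower bound.} Define a continuous fibre preserving map $\Phi:E\times(-T,T)\to E$ by
\[
\Phi(\mathbf q,\xi,\tau):=\max(\tau,0)\,\bigl(\xi-\xi^0(\mathbf q)\bigr)-w(\mathbf q).
\]
Suppose that $\Phi=0$ and $\mathbf q\in B_{\ell'}$. Then $\tau>0$ and $\xi=\xi^0+w/\tau$. Both $H$ and $\kappa$ are uniformly Lipschitz on the fibres and non-positive on $\mathcal C$. So $\eps H(z_j)\le2C_0/N$ and $\eps\kappa(z_j)\le C_\psi/N$. It follows that $\sum_jg_{j,\eps}(z_j)$ is bounded above in terms of $\psi$. By \eqref{eq:section}, for a suitable $a_\psi>0$,
\begin{equation}\label{eq:lower}
\A(\mathbf q,\xi,\tau)>\delta\len(\mathbf q)-a_\psi\ge a .
\end{equation}

\emph{Conclusion.} None of the constants so far depends on $T$. We may therefore choose $C_2$ and $T_\psi$ so that $T>\tau_1$ and Lemma \ref{lem:PS} applies on $[a-1,b+1]$.

Let $\mathcal D$ be a disc bundle of very large radius in $E|_{B^\ell}$, with sphere bundle $\partial\mathcal D$. Regard $B$ as the zero section of $E$. By \eqref{eq:upper} and \eqref{eq:lower} we have maps of pairs
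\[
(\mathcal D,\partial\mathcal D)\xrightarrow{\ \xi\mapsto(\xi,\tau_1)\ }(\A^{b'},\A^{a'})\xrightarrow{\ \Phi\ }(E,E\setminus B_{\ell'}).
\]
Their composition is $\xi\mapsto\tau_1(\xi-\xi^0)-w$. As a map of pairs it is linearly homotopic to the inclusion. The Thom isomorphism identifies the map it induces in homology with the one in the statement.
\end{proof}

\section{The homology of the path space}

In this section all coefficients are in $\Z_2$. Let $W$ be the space of paths in $\wt M$ starting on $\wt S$. It deformation retracts to $\wt S$. Evaluation at the end is a fibration $W\to\wt M$, whose fibre $F$ is the homotopy fibre of $S\hookrightarrow M$. Put
\[
Q:=W\times_{\wt M}W .
\]
Cutting at the midpoint identifies $Q$ with the space of paths in $\wt M$ with both ends on $\wt S$. So $Q$ is a covering space of $P$.

\begin{thm}\label{thm:Q}
Let $r:=4n+2$ and $j\ge1$. If $\HH^j(F)\ne0$, then $\HH^k(Q)\ne0$ for at least $j/r$ values of $k<2j+r$.
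\end{thm}

\subsection{Reversing paths}

Let $\Z_2$ act on $W\times W$, on $Q$ and on $F\times F$ by exchanging the factors. Write $\Delta_W$ and $\Delta_F$ for the diagonals. For a $\Z_2$-space $X$, put $X_h:=X\times_{\Z_2}S^\infty$ and $\mathcal H^*(X):=\HH^*(X_h)$, and similarly for pairs. These groups are modules over $\HH^*(\R P^\infty)=\Z_2[u]$. We use two standard facts.

\begin{description}
\item[(F1)] Let $\widehat X\to X$ be a Serre fibration, and let $\widehat X'$ be the preimage of $X'\subset X$. Then $\HH^k(\widehat X,\widehat X')$ has the Serre filtration $\mathcal F^0\supset\dots\supset\mathcal F^{k+1}=0$. The quotient $\mathcal F^p/\mathcal F^{p+1}$ is a subquotient of $\HH^p(X,X')$ with local coefficients in $\HH^{k-p}$ of the fibre. Multiplication by a class in $\HH^1(X)$ maps $\mathcal F^p$ into $\mathcal F^{p+1}$ \cite{Ser51}.
\item[(F2)] Let $X$ be a finite complex. The image of $\mathcal H^*(X\times X)\to\mathcal H^*(\Delta_X)=\HH^*(X)[u]$ is the $\Z_2[u]$-span of the classes
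\[
\operatorname{St}(e):=u^te+u^{t-1}\operatorname{Sq}^1e+\dots+\operatorname{Sq}^te,\qquad e\in\HH^t(X).
\]
See \cite[Chapters VII and VIII]{SE62} or \cite[Chapter 8]{Hau14}.
\end{description}

\begin{lem}\label{lem:torsion}
If $\mathcal H^p(Q,\Delta_W)\ne0$, then $\HH^k(Q)\ne0$ for some $k$ with $p\le k<p+r$.
\end{lem}

\begin{proof}
Let $X$ be a smooth manifold of dimension at most $n$. Then $X\times X$ is obtained from $\Delta_X$ by attaching free $\Z_2$-cells of dimension at most $2n$. So the pair $((X\times X)_h,(\Delta_X)_h)$ has no cohomology above degree $2n$, with any local coefficients.

Taking $X=\wt S$ shows that $u^{2n+1}$ kills $\mathcal H^*(W\times W,\Delta_W)$. Next take $X=\wt M$, and apply (F1) to $(W\times W)_h\to(\wt M\times\wt M)_h$. The preimage of the diagonal is $Q_h$, so $u^{2n+1}$ also kills $\mathcal H^*(W\times W,Q)$. The exact sequence
\[
\mathcal H^*(W\times W,\Delta_W)\to\mathcal H^*(Q,\Delta_W)\to\mathcal H^{*+1}(W\times W,Q)
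\]
now shows that $u^r$ kills $\mathcal H^*(Q,\Delta_W)$.

Hence $u$ has a non-zero kernel on $\mathcal H^k(Q,\Delta_W)$ for some $p\le k<p+r$. By the Gysin sequence, this kernel is the image of $\HH^k(Q,\Delta_W)$ under the transfer. So $\HH^k(Q,\Delta_W)\ne0$. This group injects into $\HH^k(Q)$, since $\Delta_W$ is a retract of $Q$.
\end{proof}

\begin{lem}\label{lem:height}
If $j\ge1$ and $\HH^j(F)\ne0$, there is $z\in\mathcal H^{j+1}(F\times F,\Delta_F)$ with $u^{j-1}z\ne0$.
\end{lem}

\begin{proof}
Take $0\ne e\in\HH^j(F)\subset\mathcal H^j(\Delta_F)$, and let $z$ be its coboundary. Suppose that $u^{j-1}z=0$. Then $u^{j-1}e$ is the restriction of a class on $(F\times F)_h$. Pull back to a finite complex $X\to F$ on which $e$ remains non-zero. By (F2),
\[
u^{j-1}e=\sum_{t<j}u^{2j-1-2t}\operatorname{St}(e_t),\qquad e_t\in\HH^t(X).
\]
Let $t$ be minimal with $e_t\ne0$. The right side has the non-zero component $u^{2j-1-t}e_t$ in $\HH^t(X)[u]$. The left side has no such component, because $t<j$. This is a contradiction.
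\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
The map $Q\to\wt M$ is an invariant fibration with fibre $F\times F$. Its restriction to $\Delta_W$ is a fibration with fibre $\Delta_F$. Pull back the based path fibration of $\wt M$ along these maps, obtaining a $\Z_2$-pair $(\widehat Q,\widehat\Delta)$. The inclusions $F\times F\hookrightarrow\widehat Q$ and $\Delta_F\hookrightarrow\widehat\Delta$ are equivariant and are homotopy equivalences. So
\[
\mathcal H^*(\widehat Q,\widehat\Delta)\cong\mathcal H^*(F\times F,\Delta_F).
\]

Apply (F1) to $\widehat Q_h\to Q_h$. The fibre is the based loop space of $\wt M$, and the coefficients are constant because $\wt M$ is simply connected. The classes $z,uz,\dots,u^{j-1}z$ of Lemma \ref{lem:height} are non-zero and have degree at most $2j$. Let $p_i$ be maximal with $u^iz\in\mathcal F^{p_i}$. Multiplication by $u$ raises the filtration, so
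\[
p_0<p_1<\dots<p_{j-1}\le2j .
\]
For each $i$, the group $\mathcal H^{p_i}(Q,\Delta_W)$ is non-zero with coefficients in some $\Z_2$-vector space, and hence with coefficients in $\Z_2$. Lemma \ref{lem:torsion} gives $k_i\in[p_i,p_i+r)$ with $\HH^{k_i}(Q)\ne0$. Each integer occurs at most $r$ times among the $k_i$.
\end{proof}

\subsection{The homotopy fibre}

The next lemma is Serre's argument for loop spaces.

\begin{lem}\label{lem:F}
Let $h$ be the largest degree with $\HH_h(\wt M)\ne0$, and suppose that $\HH_k(\wt S)=0$ for all $k\ge h$. Then any $n$ consecutive non-negative integers include some $j$ with $\HH_j(F)\ne0$.
\end{lem}

\begin{proof}
Use the spectral sequence $\HH_p(\wt M)\otimes\HH_q(F)\Rightarrow\HH_{p+q}(\wt S)$. If $\HH_j(F)\ne0$, the term in position $(h,j)$ is non-zero, receives no differential, and cannot survive. So it supports a non-zero differential. Hence $\HH_{j'}(F)\ne0$ for some $j<j'<j+h$. Start with $j=0$ and iterate.
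\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Here $Q=P$ and $h=n>d$. Given a large integer $k_0$, Lemma \ref{lem:F} provides $j$ with $\HH^j(F)\ne0$ and $k_0-2n\le2j+r\le k_0$. By Theorem \ref{thm:Q}, $P$ has non-zero homology in at least $k_0/(2r)-O(1)$ degrees below $k_0$.
\end{proof}

\subsection{Lengths of homology classes}

The following estimate is due to Gromov \cite{Gro78} for loop spaces. We recall his argument, with our boundary conditions.

\begin{lem}\label{lem:gromov}
If $M$ is simply connected, there is $C$ such that $\HH_k(P^{C(k+1)})\to\HH_k(P)$ is onto for every $k$.
\end{lem}

\begin{proof}
Triangulate $M$ smoothly, with $S$ as a subcomplex. Let $\mathcal P_N$ be the space of polygonal paths with corners $q_0,\dots,q_N$, where $q_0,q_N\in S$ and consecutive corners lie in a common simplex. It is a subcomplex of $M^{N+1}$ with the product cell structure.

Every compact family in $P$ can be deformed into some $\mathcal P_N$. To see this, replace each barycentric coordinate $t$ by $\max(t-\frac1{2n+2},0)$ and rescale. This map is homotopic to the identity through maps preserving each simplex, and it sends every sufficiently small set into a single simplex. After applying it, short pieces of the paths can be straightened linearly.

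So every class in $\HH_k(P)$ is carried by the $k$-skeleton of some $\mathcal P_N$. On this skeleton at most $k$ corners are not vertices. Hence at most $2k$ segments leave the $1$-skeleton of $M$.

Since $M$ is simply connected, there is a smooth homotopy $f_t$ from the identity to a map $f_1$ which is constant on the $1$-skeleton. Deform $\gamma$ to the concatenation of $t\mapsto f_t(\gamma(0))$, the path $f_1\circ\gamma$, and $t\mapsto f_{1-t}(\gamma(1))$. This has length at most $C(k+1)$, with $C$ independent of $N$. Now normalize, and increase $C$ by one.
\end{proof}

\section{Counting relative leaf-wise intersection points}

\subsection{Arbitrary Hamiltonian diffeomorphisms}

We use the following facts from Morse theory under the Palais--Smale condition \cite{Cha93}. If $[a,b]$ contains no critical value, then $\HH_*(\A^b,\A^a)=0$ with any local coefficients. Suppose instead that $a$ and $b$ are regular values with finitely many critical points between them. If $\HH_k(\A^b,\A^a)\ne0$, then one of these points has non-zero local homology in degree $k$. By Gromoll--Meyer \cite{GM69}, $k$ then lies between its index and its index plus its nullity. In view of Lemma \ref{lem:crit}, one critical point accounts for at most $n+2$ degrees.

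\begin{proof}[Proof of Theorem \ref{thm:exist}]
Apply Proposition \ref{prop:link} with $\ell=\ell'=0$ and $\mathcal L=\Z_2$. The set $B^0$ of constant sequences is a copy of $S$. The composition
\[
\HH_d(S)\to\HH_d(B,B\setminus B_0)\xrightarrow{\ (q_0)_*\ }\HH_d(S,S\setminus\{y\})
\]
is an isomorphism of non-zero groups. Hence $\HH_{d+n_E}(\A^b,\A^a)\ne0$, and $\A$ has a critical point. Lemma \ref{lem:crit} turns it into a $\psi$-chord.
\end{proof}

For a field $\mathbb F$, let $V(\ell)$ be the image of $\HH_*(P^\ell;\mathbb F)\to\HH_*(P;\mathbb F)$. It is finite dimensional. It splits as $\bigoplus V_{\alpha,k}(\ell)$ according to the component $\alpha$ of $P$ and the degree $k$. Let $e(\ell)$ be the number of non-zero summands.

\begin{prop}\label{prop:count}
There is $c>0$ such that every $\psi$ satisfies
\[
\nu_\psi(T)\ge\frac{e(cT)}{n+2}-C_\psi\qquad\text{for all sufficiently large }T.
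\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:PS} we can fix $\ell'>0$, depending on $\psi$, so that all critical points with $\A\ge\delta\ell'-a_\psi-1$ have $\tau>0$. Write $T=C_2\ell+T_\psi$. For large $T$ we have $\ell\ge\ell'+1$ and $\ell\ge T/(2C_2)$. We may assume that $\nu_\psi(T)<\infty$. With $a,b$ as in Proposition \ref{prop:link}, choose regular values $a'\in[a-1,a]$ and $b'\in[b,b+1]$.

The map $\iota$ sends $B\setminus B_{\ell'}$ into $P^{\ell'+1}$. Suppose that $V_{\alpha,k}(\ell)\ne V_{\alpha,k}(\ell'+1)$. Then the map $\HH_k(B^\ell)\to\HH_k(B,B\setminus B_{\ell'})$ is non-zero over $\iota^{-1}(\alpha)$. By Proposition \ref{prop:link}, there is a critical point over $\iota^{-1}(\alpha)$ with $0<\tau<T$ and with non-zero local homology in degree $k+n_E$.

This applies to at least $e(\ell)-e(\ell'+1)$ pairs $(\alpha,k)$, and each critical point accounts for at most $n+2$ of them.
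\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
(1) Lift $\Sigma$ and the isotopy defining $\psi$ to $T^*\wt M$, and replace $S$ by a component of $\wt S$. The new pair is starshaped. Its chords project to $\psi$-chords, at most $|\pi_1(M)|$ to one. So we may assume that $M$ is simply connected. With $\mathbb F=\Z_2$, Theorem \ref{thm:top} and Lemma \ref{lem:gromov} give $e(\ell)\ge c\ell$ for large $\ell$. Now apply Proposition \ref{prop:count}.

(2) We first show that each hypothesis implies the following property.
\begin{description}
\item[$(*)$] For every $\ell'>0$ there are a local system $\mathcal L$ on $P$ and a class in $\HH_*(P;\mathcal L)$ which does not come from $P^{\ell'+1}$.
\end{description}
Under (c) this holds because $V(\ell'+1)$ is finite dimensional.

In (b), the first condition implies the second by Lemma \ref{lem:F}. By Theorem \ref{thm:Q}, $Q$ then has homology in arbitrarily high degrees. As $Q$ covers $P$, its homology is that of $P$ with a local system. The inclusion of $P^{\ell'+1}$ factors up to homotopy through a finite dimensional manifold, so $(*)$ follows.

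In (a), a finite fundamental group gives (b) with $k=n$. Suppose that $\pi_1(M)$ has more than one end. If the image of $\pi_1(S)$ is finite, it has infinitely many double cosets. Then $P$ has infinitely many components, and (c) holds. Otherwise all components of $\wt S$ are non-compact, so $\HH_k(\wt S;\Z_2)=0$ for $k\ge d$. But
\[
\HH_{n-1}(\wt M;\Z_2)\cong\HH^1_c(\wt M;\Z_2)\ne0,
\]
and $n-1\ge d$. So Lemma \ref{lem:F} gives (b).

Now assume $(*)$. The class in question comes from $P^\ell$ for some $\ell>\ell'$. Therefore
\[
\HH_*(B^\ell;\iota^*\mathcal L)\to\HH_*(B,B\setminus B_{\ell'};\iota^*\mathcal L)
\]
is non-zero. Proposition \ref{prop:link} gives a critical point with $\A\ge\delta\ell'-a_\psi$. By Lemma \ref{lem:PS}, its time shift tends to $+\infty$ with $\ell'$.

For negative time shifts, conjugate by $(q,p)\mapsto(q,-p)$. This map is anti-symplectic from the form twisted by $\sigma$ to the form twisted by $-\sigma$. It preserves $L$, takes $(\Sigma,S)$ to a starshaped pair with primitive $-\varphi$, and changes the sign of every time shift.

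(3) Suppose that there are only finitely many relative leaf-wise intersection points. Fix $\ell'$ as in the proof of Proposition \ref{prop:count}, and apply Proposition \ref{prop:link} in degree zero. Every component of $P$ which meets $P^\ell$ but not $P^{\ell'+1}$ contains $\iota(\mathbf q)$ for a critical point with $0<\tau<T=C_2\ell+T_\psi$.

Fix its initial point $x$ and a lift of $\pi(x)$. The lifted broken geodesic ends within $m\rho$ of the lift of the curve $\pi(\phi^t(x))$, $0\le t\le T$. This curve has length at most $C_0T$, so its $m\rho$-neighbourhood meets at most $C_\psi(T+1)$ components of $\wt S$. The component of $\wt S$ containing the endpoint determines the component of $P$. Hence only $O(\ell)$ components of $P$ meet $P^\ell$, contrary to the hypothesis.
\end{proof}

Theorem \ref{thm:baby} is the case $\varphi=0$ of Theorems \ref{thm:exist} and \ref{thm:every}(1).

\subsection{Generic Hamiltonian diffeomorphisms}

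Assume that $\Sigma\pitchfork L$. Then $X_H$ is nowhere tangent to $L$ along $K$, so
\[
\Gamma:K\times\R\to T^*M,\qquad\Gamma(x,\tau):=\phi^\tau(x),
\]
is a Lagrangian immersion. Call a $\psi$-chord \emph{transverse} if $\psi\circ\Gamma$ is transverse to $L$ there. Transverse chords persist under small perturbations.

We perturb $\psi$ to $\psi\circ\chi$, where $\chi$ is generated by a $C^\infty$-small Hamiltonian supported near $\Sigma$. Any point sufficiently close to a given $x'\in\Sigma$ can be moved to $x'$ by such a $\chi$, supported in a prescribed neighbourhood of $x'$. The next lemma is a version of a genericity statement in \cite[Section 2.4]{Mer14}.

\begin{lem}\label{lem:distinct}
If the pair is aperiodic, then for generic $\psi$ distinct $\psi$-chords have distinct initial points.
\end{lem}

\begin{proof}
Fix $k\in\mathbb N$. Choose finitely many Hamiltonians supported in $\mathcal N$ whose vector fields span $T(T^*M)$ along $\Sigma$. Apply Sard's theorem to the perturbations generated by their linear combinations. It shows that for an open dense set of $\psi$, all chords with $|\tau|\le k$ are transverse and none has $|\tau|=k$. These chords $(x_i,\tau_i)$ are finite in number and vary continuously with $\psi$.

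We can move $x_i$ to any sufficiently close $x'\in K$, by choosing $\chi$ with $\chi(\phi^{\tau_i}(x'))=\phi^{\tau_i}(x_i)$. The periodic points in $K$ of period at most $2k$ form a closed nowhere dense set. Moving the $x_i$ one at a time, we arrange that none lies in this set.

If now $x_i=x_j$ with $i\ne j$, then $\phi^{\tau_i}(x_i)\ne\phi^{\tau_j}(x_j)$. A perturbation supported near the first of these points moves $x_i$ and leaves $x_j$ fixed. After finitely many such steps the $x_i$ are distinct. This condition is therefore open and dense. Intersect over $k$.
\end{proof}

\begin{lem}\label{lem:long}
If the pair is starshaped and recurrent, then a generic $\psi$ has chords with arbitrarily large time shift.
\end{lem}

\begin{proof}
The set of $\psi$ having a transverse chord with $\tau>k$ is open. We show that it is dense. By Theorem \ref{thm:exist}, any $\psi$ has a chord $(x,\tau)$. By recurrence, $x':=\phi^\tau(x)$ is a limit of points $\Gamma(x_i,\tau_i)$ with $\tau_i\to\infty$. For large $i$ choose a small $\chi$ taking $\Gamma(x_i,\tau_i)$ to $x'$. Then $(x_i,\tau_i)$ is a chord of $\psi\circ\chi$. A further small perturbation fixing $x'$ makes the two Lagrangian tangent planes transverse.
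\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Theorem \ref{thm:every}(2) or Lemma \ref{lem:long}, a generic $\psi$ has infinitely many chords. Lemma \ref{lem:distinct} then gives the first assertion.

Being starshaped is an open condition on $\Sigma$, and transversality to $L$ is open and dense. A generic closed hypersurface has only countably many closed characteristics \cite{Rob70}; see also \cite[Appendix B]{CF09}. Each meets $K$ in finitely many points, since it is not tangent to $L$ there. As $\dim K\ge1$, a generic pair is aperiodic.

Fix a metric on $T^*M$. Let $\mathcal R_k$ be the set of starshaped $\Sigma\pitchfork L$ with the following property: every point of $K$ is at distance less than $1/k$ from the end of a forward characteristic arc which starts in $K$ and is longer than $k$. This set is open by compactness of $K$.

To prove that it is dense, choose a finite $1/(2k)$-dense subset $\{x_i\}$ of $K$. The flow on $\Sigma$ preserves a finite smooth volume. By Poincar\'e recurrence, there are positively recurrent points $x_i'\in\Sigma$ arbitrarily close to the $x_i$. Choose a small Hamiltonian diffeomorphism $\chi$ with $\chi(x_i')=x_i$ for all $i$. The $x_i$ are then recurrent points of $\chi(\Sigma)$, and every point of $\chi(\Sigma)\cap L$ is at distance less than $1/k$ from one of them. Thus $\chi(\Sigma)\in\mathcal R_k$.

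Every $\Sigma$ in the residual set $\bigcap_k\mathcal R_k$ gives a recurrent pair.
\end{proof}

\begin{thebibliography}{MMP12}

\bibitem[AF10]{AF10} P.~Albers and U.~Frauenfelder, \emph{Spectral invariants in Rabinowitz Floer homology and global Hamiltonian perturbations}, J. Mod. Dyn. \textbf{4} (2010), 329--357.

\bibitem[APS08]{APS08} A.~Abbondandolo, A.~Portaluri, and M.~Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. \textbf{4} (2008), 263--293.

\bibitem[BC26]{BC26} F.~Bro\'ci\'c and D.~Cant, \emph{Lengths of Reeb chords and Viterbo restriction}, arXiv:2606.16270.

\bibitem[BCS25]{BCS25} F.~Bro\'ci\'c, D.~Cant, and E.~Shelukhin, \emph{The chord conjecture for conormal bundles}, Math. Ann. (2025), arXiv:2401.08842.

\bibitem[CF09]{CF09} K.~Cieliebak and U.~Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

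\bibitem[Cha84]{Cha84} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris \textbf{298} (1984), 293--296.

\bibitem[Cha93]{Cha93} K.-C.~Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem[CHR25]{CHR25} V.~Colin, U.~Hryniewicz, and A.~Rechtman, \emph{Homoclinic orbits, Reeb chords and nice Birkhoff sections for Reeb flows in 3D}, arXiv:2501.11725.

\bibitem[GM69]{GM69} D.~Gromoll and W.~Meyer, \emph{On differentiable functions with isolated critical points}, Topology \textbf{8} (1969), 361--369.

\bibitem[Gro78]{Gro78} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem[Hau14]{Hau14} J.-C.~Hausmann, \emph{Mod Two Homology and Cohomology}, Springer, 2014.

\bibitem[HV88]{HV88} H.~Hofer and C.~Viterbo, \emph{The Weinstein conjecture in cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa \textbf{15} (1988), 411--445.

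\bibitem[Kan10]{Kan10} J.~Kang, \emph{Survival of infinitely many critical points for the Rabinowitz action functional}, J. Mod. Dyn. \textbf{4} (2010), 733--739.

\bibitem[Kat73]{Kat73} A.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 539--576.

\bibitem[Li19]{Li19} M.~Li, \emph{Chord shortening flow and a theorem of Lusternik and Schnirelmann}, Pacific J. Math. \textbf{299} (2019), arXiv:1707.04014.

\bibitem[LS85]{LS85} F.~Laudenbach and J.-C.~Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[Mer14]{Mer14} W.~J.~Merry, \emph{Lagrangian Rabinowitz Floer homology and twisted cotangent bundles}, Geom. Dedicata \textbf{171} (2014), 345--386. Numbering as in arXiv:1010.4190.

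\bibitem[MMP12]{MMP12} L.~Macarini, W.~J.~Merry, and G.~P.~Paternain, \emph{On the growth rate of leaf-wise intersections}, J. Symplectic Geom. \textbf{10} (2012), 601--653.

\bibitem[Rob70]{Rob70} R.~C.~Robinson, \emph{Generic properties of conservative systems}, Amer. J. Math. \textbf{92} (1970), 562--603.

\bibitem[SE62]{SE62} N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology Operations}, Princeton University Press, 1962.

\bibitem[Ser51]{Ser51} J.-P.~Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. \textbf{54} (1951), 425--505.

\bibitem[She26]{She26} E.~Shelukhin, \emph{On orderability and the chord conjecture}, arXiv:2608.10493.

\bibitem[Vit97]{Vit97} C.~Viterbo, \emph{Exact Lagrange submanifolds, periodic orbits and the cohomology of free loop spaces}, J. Differential Geom. \textbf{47} (1997), 420--468.

\end{thebibliography}
\end{document}
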